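\documentclass[12pt,aps,prd]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Three dimensional noncommutative bosonization at finite fermion mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A heavy fermion in three dimensional noncommutative (NC) spacetime induces the
NC Chern-Simons and Yang-Mills actions. These are the first two terms of an
expansion in $1/m$. We prove that the full expansion is Borel summable and that
its sum is the exact one loop effective action for every $m\neq0$. This holds
for localized analytic $U(N)$ gauge fields of any strength, with bounds
independent of the NC parameter $\theta$. For a field analytic in a tube of
radius $a$, the Borel transform is analytic in a strip of half-width $4a$, and
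the constant $4$ is optimal. The coefficients are given in covariant form
through order $m^{-4}$. Summability is also proved for adjoint and
bifundamental fermions, nonplanar graphs included.
\end{abstract}

\maketitle

{\it Introduction}

A massive fermion in $2+1$ dimensions induces a Chern-Simons term for the gauge
field to which it couples \cite{redlich}. Three dimensional bosonization
\cite{fs} rests on this fact: the fermion determinant is replaced by a local
bosonic action. The replacement is made through an expansion in the inverse
mass, and so it is normally restricted to heavy fermions and to weak, slowly
varying fields.

This paper removes these restrictions for the determinant in noncommutative
(NC) spacetime,
\begin{equation}
[x_\mu,x_\nu]=i\theta_{\mu\nu}.
\end{equation}
The induced NC Chern-Simons term was found in \cite{chu,gs}. Banerjee, Ghosh
and Shreecharan \cite{bgs} obtained it to all orders in $\theta$ in the context
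of bosonization, and discussed the Yang-Mills term at order $m^{-1}$. The two-
and three-point vertices at order $m^{-2}$ were computed in \cite{gb}. In the
commutative non-abelian theory, vertices with up to four legs have been studied
through order $m^{-3}$ \cite{gsb}. Asymptotic expansions to any order can be
generated from the heat kernel, in ordinary \cite{dgs} and in NC space
\cite{heat,vas}. None of these results says whether the series determines the
determinant at a finite mass.

Even at $\theta=0$ we know of only partial answers. Borel summation of the
derivative expansion has been analysed for special solvable backgrounds
\cite{dunne}, and of Laplace determinants on the circle and on Riemann surfaces
\cite{ss}. The closest general result is due to Harg\'e \cite{harge}. He proved
that the small time expansion of the commutative heat kernel is Borel summable
when the Fourier transforms of the potentials have Gaussian decay. With a vector
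potential, his sum represents the kernel for small proper time, whereas the
determinant involves all proper times.

We show that the $1/m$ expansion, summed in the sense of Borel, equals the
effective action for every nonzero mass and every $\theta$. The field may be
arbitrarily strong, and its Fourier transform need only decay exponentially. We
find the optimal growth rate of the coefficients, and the complete nonlinear
action through order $m^{-4}$. We then extend the summation to adjoint and
bifundamental fermions, for which there is UV/IR mixing. The proofs rest on a
property of odd dimensions: after multiplication by the sign of the mass, a
fermion loop is a single analytic function of $m$ outside a bounded cut.

\bigskip
{\it The effective action}

We work in Euclidean space, with the Pauli matrices $\sigma_\mu$ as Dirac
matrices. After a rotation, $\theta_{12}=-\theta_{21}=\theta$ are the only
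nonzero components, and
\begin{equation}
e^{ipx}\star e^{iqx}=e^{-\frac i2p\wedge q}e^{i(p+q)x},\qquad
p\wedge q=\theta_{\mu\nu}p_\mu q_\nu .
\end{equation}
A fundamental fermion in a Hermitian $N\times N$ background has the action
\begin{equation}
\int d^3x\,\bar\Psi\star(\sigma\cdot D+m)\Psi,\qquad
D_\mu\Psi=\partial_\mu\Psi-iA_\mu\star\Psi .
\end{equation}
We write $\int_p=\int d^3p/(2\pi)^3$ and $A(x)=\int_pe^{ipx}\hat A(p)$. The
traces over spin, colour and the whole Hilbert space are $\tr$, $\Tr$ and
$\Sp$.

A Schwartz function $f$ is said to have {\it width} $a$, $0<a\le\infty$, if
$\int_pe^{2a'|p|}\|\hat f(p)\|^2<\infty$ for all $a'<a$. It is then analytic in
the tube $|\im x|<a$. For example, a polynomial times a Gaussian has infinite
width. Our only assumption is that $A$ has some width $a>0$. Put
$w(p)=\sum_\mu\|\hat A_\mu(p)\|$. By the Cauchy-Schwarz inequality,
$e^{a'|p|}w\in L^1\cap L^2$ for $a'<a$.

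Let $S=(\sigma\cdot\partial+m)^{-1}$, so that $S(q)=(m+i\sigma\cdot q)^{-1}$,
and let $K=i\sigma\cdot A\star S$. The effective action $-\ln\det(1-K)$ has the
formal expansion $\sum_n\Gamma_n$, with $\Gamma_n=\frac1n\Sp K^n$. Explicitly,
\begin{align}
\Gamma_n&=\frac{i^n}{n}\int_{p_1\dots p_n}(2\pi)^3\delta\Big(\sum_jp_j\Big)
\Tr[\hat A_{\mu_1}(p_1)\cdots\hat A_{\mu_n}(p_n)]\,
e^{-\frac i2\sum_{j<l}p_j\wedge p_l}\,I_{\mu_1\dots\mu_n},\label{Gn}\\
I_{\mu_1\dots\mu_n}&=\int_q\tr[\sigma_{\mu_1}S(q+k_1)\cdots
\sigma_{\mu_n}S(q+k_n)],\qquad k_j=\sum_{l>j}p_l .\label{In}
\end{align}
As in any planar graph, $\theta$ enters only through a phase \cite{filk}.
Divergent $q$ integrals are defined by their finite part (Appendix B). This
prescription allows shifts of $q$ and gives $\Gamma_1=0$.

The sum over $n$ need not converge for a strong field. We therefore define
\begin{equation}\label{def}
\Gamma=\Gamma_2+\Gamma_3+\Gamma_{\ge4},\qquad
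\Gamma_{\ge4}=\int_0^1d\lambda\,\lambda^3\Sp[K^4(1-\lambda K)^{-1}].
\end{equation}
Here $e^{-\Gamma_{\ge4}}$ is the regularized Fredholm determinant
$\det_4(1-K)$ \cite{simon}. We check below that $\Gamma_{\ge4}$ exists for all
$\re m\ne0$. It equals $\sum_{n\ge4}\Gamma_n$ when $\|K\|<1$.

To state the result, let
$F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu-i[A_\mu,A_\nu]_\star$ and
\[
B_\mu=\tfrac12\epsilon_{\mu\nu\rho}F_{\nu\rho},\qquad Y=D\times B .
\]
On these fields $D_\mu=\partial_\mu-i[A_\mu,\cdot\,]_\star$, and dot and cross
products include the star. For real $m\ne0$ write
\[
(\mathcal Lb)(m)=\int_0^\infty ds\,e^{-|m|s}\,b(s\sgn m).
\]
This transform sends $s^{k-1}/(k-1)!$ to $\sgn(m)\,m^{-k}$. We shall prove four
statements.

(i) {\it Exact summation.} There is a function $\Phi(s)$, independent of $m$
and holomorphic for $|\im s|<4a$, such that for every real $m\neq0$
\begin{equation}\label{main}
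\Gamma=\sgn(m)\,c_0+(\mathcal L\Phi)(m),\qquad
\Phi(s)=\sum_{k\ge1}\frac{c_k\,s^{k-1}}{(k-1)!}\quad\text{for }|s|<4a .
\end{equation}
The integral converges absolutely.

(ii) {\it Locality.} For $k\ge1$, $c_k$ is the integrated trace of a star
polynomial of dimension $k+3$ in $B$ and its covariant derivatives, with
numerical coefficients independent of $\theta$. The first terms are
\begin{align}
c_0&=\frac{i}{8\pi}\int d^3x\,\epsilon_{\mu\nu\rho}\Tr\Big[A_\mu\partial_\nu
A_\rho-\frac{2i}3A_\mu\star A_\nu\star A_\rho\Big],\label{c0}\\
c_1&=\frac1{24\pi}\int d^3x\,\Tr B\cdot B,\qquad
c_2=-\frac{i}{96\pi}\int d^3x\,\Tr B\cdot Y,\label{c12}\\
c_3&=\frac1{1440\pi}\int d^3x\,\Tr\big[-6\,Y\cdot Y+i\,B\cdot(B\times B)\big],
\label{c3}\\
c_4&=\frac1{640\pi}\int d^3x\,\Tr\big[i\,Y\cdot(D\times Y)+Y\cdot(B\times B)
\big].\label{c4}
\end{align}

(iii) {\it Error bound.} For each $0<\rho<4a$ there are constants $C$ and $m_0$,
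independent of $\theta$, such that for all $M\ge0$ and $|m|>m_0$
\begin{equation}\label{rem}
\Big|\Gamma-\sgn(m)\sum_{k=0}^M\frac{c_k}{m^k}\Big|
\le\frac{C}{|m|-m_0}\,\frac{M!}{(\rho|m|)^M}.
\end{equation}
Truncation at $M=\lfloor\rho|m|\rfloor$ thus leaves an error
$O(e^{-\rho|m|})$.

(iv) {\it Optimality.} Suppose that $a$ is finite and that $\nabla\times A$ has
no larger width. Then for almost every real $\lambda$
\begin{equation}\label{sharp}
\limsup_{k\to\infty}\big(|c_k[\lambda A]|/k!\big)^{1/k}=\frac1{4a}.
\end{equation}
For these fields the series diverges at every mass, and the strip in (i) cannot
be widened.

\bigskip
{\it Contribution from a single loop}

We first treat one convergent loop, in a form that will also cover the
nonplanar graphs. Let $q$ run over all of $\mathbb R^3$ ($d=3$) or over the
third axis ($d=1$). Consider
\begin{equation}
I(m)=\int\frac{d^dq}{(2\pi)^d}\tr[V_1S(q+k_1)\cdots V_\ell S(q+k_\ell)],
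\qquad r=\ell-d-1\ge0 .
\end{equation}
Here $\|V_j\|\le1$, and the $k_j\in\mathbb C^3$ obey $|\re k_j|\le\kappa$ and
$|\im k_j|\le\eta$.

{\it Lemma.} There is an entire function $b$ such that $I=\mathcal Lb$ for real
$|m|>2\eta$. With an absolute constant $C$,
\begin{equation}\label{lemma}
|b(s)|\le C\,\big(1+(\kappa+\eta)|s|\big)^{d+1}\,\frac{(6|s|)^r}{r!}\,
e^{\kappa|\im s|+2\eta|s|}.
\end{equation}

{\it Proof.} The Hermitian part of $m+i\sigma\cdot(q+k_j)$ is
$\re m-\sigma\cdot\im k_j$. Hence $\|S(q+k_j)\|\le(|\re m|-\eta)^{-1}$, and
$J(m)=\sgn(\re m)I(m)$ is holomorphic for $|\re m|>\eta$.

For real $m$ substitute $q=mv$. Since $d$ is odd, $\sgn(m)|m|^d=m^d$. Thus for
both signs of $m$
\begin{equation}\label{scaled}
J(m)=m^d\int\frac{d^dv}{(2\pi)^d}\tr\prod_{j=1}^\ell
V_j\big[m(1+i\sigma\cdot v)+i\sigma\cdot k_j\big]^{-1}.
\end{equation}
The matrix $1+i\sigma\cdot v$ is $\sqrt{1+v^2}$ times a unitary matrix. For
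complex $m$ with $|m|>\kappa+\eta$, each inverse in (\ref{scaled}) therefore has
norm at most $[(|m|-\kappa-\eta)\sqrt{1+v^2}]^{-1}$. So $J$ extends to one
holomorphic function on
\[
\{|\re m|>\eta\}\cup\{|m|>\kappa+\eta\},
\]
and it vanishes at infinity. Write $J=\sum_{k\ge1}J_km^{-k}$. Following P\'olya
\cite{boas}, set
\begin{equation}\label{polya}
b(s)=\sum_{k\ge1}\frac{J_ks^{k-1}}{(k-1)!}=\oint\frac{dm}{2\pi i}\,e^{ms}J(m).
\end{equation}

Take $\delta>0$ and $L=\kappa+\eta+\delta$. Deform the contour to the rectangle
with sides $\re m=\pm(\eta+\delta)$ and $\im m=\pm L$. On the horizontal sides,
(\ref{scaled}) gives $|J|\le CL^d\delta^{-\ell}$. On the vertical sides
$\|m+i\sigma\cdot k_j\|\le3L$, so
\[
\|S(q+k_j)\|\le\delta^{-1}\min(1,4L/|q|),
\]
and the same bound on $J$ follows. The contour has length at most $8L$, whence
\[
|b(s)|\le C\,(L/\delta)^{d+1}\,\delta^{-r}\,e^{\kappa|\im s|+2(\eta+\delta)|s|}.
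\]
The choice $\delta=\ell/(2|s|)$ gives (\ref{lemma}), because $\ell\ge2$,
$\ell^r\ge r!$ and $2e<6$.

Termwise integration of (\ref{polya}) gives $I=\mathcal Lb$ for large $|m|$.
Both sides are analytic for $|m|>2\eta$, so they agree there. $\square$

In (\ref{In}) we have $\eta=0$, and the $k_j$ are the vertices of a closed
polygon of perimeter $\mathcal P=\sum_j|p_j|$. Take two points $y,z$ on the
polygon that divide it into arcs of equal length. Each vertex satisfies
$|k_j-y|+|k_j-z|\le\mathcal P/2$, so it lies within $\mathcal P/4$ of
$(y+z)/2$. After a shift of $q$ we may therefore use
\begin{equation}\label{kappa}
\kappa=\frac14\sum_j|p_j| .
\end{equation}

\bigskip
{\it Contribution from two-A and three-A terms}

For $|m|>\kappa$, expand the propagators of (\ref{In}) in the $k_j$. By scaling,
the term of degree $j$ in the momenta is proportional to
$\sgn(m)\,m^{3-n-j}$. Non-negative powers of $m$ thus occur only for $n=2,3$.

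The term of order $m$ vanishes by the first formula in (\ref{int3}). By the
second, the terms of order $m^0$ are
\[
I_{\mu\nu}\to\frac{\sgn m}{4\pi}\,\epsilon_{\mu\rho\nu}\,p_{2\rho},\qquad
I_{\mu\nu\rho}\to\frac{i\sgn m}{4\pi}\,\epsilon_{\mu\nu\rho}.
\]
Inserted in (\ref{Gn}), they give the known term $\sgn(m)c_0$
\cite{chu,gs,bgs}.

Define $b$ from the negative powers by the series in (\ref{polya}). Since
$\partial_mS=-S^2$, the derivative $\partial_m^2I$ is a sum of $n(n+1)$
convergent loops with $\ell=n+2$. The entire function associated with this sum
is $s^2b(s)$, and the Lemma bounds it. Fix $\rho>0$. We divide by $s^2$ when
$|s|\ge\rho$, and use the maximum principle when $|s|\le\rho$. For
$|\im s|\le\rho$ this gives
\begin{equation}\label{bn}
|b(s)|\le C_\rho\,(1+\kappa)^4e^{\rho\kappa}\,(1+|s|)^4\,\frac{(6|s|)^r}{r!},
\qquad r=\max(n-4,0).
\end{equation}
By analytic continuation from large $|m|$, $I$ equals its $m^0$ term plus
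$\mathcal Lb$ for all $m\ne0$. For $n\ge4$, (\ref{bn}) follows directly from the
Lemma.

\bigskip
{\it Contribution from all terms}

Let $\Phi_n(s)$ be (\ref{Gn}) with $I$ replaced by $b(s)$. Given $\rho<4a$,
choose $a'$ with $\rho/4<a'<a$ and put $u=e^{a'|p|}w$. By (\ref{kappa}),
\[
(1+\kappa)^4e^{\rho\kappa}\le C\prod_je^{a'|p_j|}.
\]
The NC phase has modulus one, and the $n$-fold convolution of $u$ is at most
$\|u\|_2^2\|u\|_1^{n-2}$. Therefore
\begin{equation}
|\Phi_n(s)|\le CN\,\|u\|_2^2\,\|u\|_1^{n-2}\,(1+|s|)^4\,\frac{(6|s|)^r}{r!},
\qquad|\im s|\le\rho .
\end{equation}
Because of the factorial, $\Phi=\sum_{n\ge2}\Phi_n$ converges for a field of any
strength. It is holomorphic for $|\im s|<4a$. For any $m_0>6\|u\|_1$,
\begin{equation}\label{strip}
\sum_n|\Phi_n(s)|\le Ce^{m_0|s|},\qquad|\im s|\le\rho,
\end{equation}
with constants independent of $\theta$.

Star multiplication by a plane wave is unitary, so
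$\|\sigma\cdot A\star\|\le\|w\|_1$. Thus $\|K\|<1$ for $|m|>m_0$, and summation
over $n$ proves (\ref{main}) in that range. Integrating by parts $M$ times
leaves the remainder $m^{-M}\mathcal L\Phi^{(M)}$. On the real axis, Cauchy's
estimate gives $|\Phi^{(M)}(s)|\le CM!\,\rho^{-M}e^{m_0|s|}$. This proves (iii).

To reach small masses we use the Hermiticity of $A$. Let $\re m\ge\omega>0$, and
let $D_\lambda$ be the covariant derivative for $\lambda A$, $0\le\lambda\le1$.
Since $\sigma\cdot D_\lambda$ is anti-self-adjoint, the operator
\[
(1-\lambda K)^{-1}=1+i\lambda\,\sigma\cdot A\star(\sigma\cdot D_\lambda+m)^{-1}
\]
has norm at most $1+\|w\|_1/\omega$. The kernel of $K^2$ between the momenta $q$
and $q+P$ is bounded by $\int_pw(P-p)w(p)\|S(q+p)\|\,\|S(q)\|$. Also
$\|S(q)\|\le C_\omega(1+|m|)/(1+|q|)$. The Minkowski and Cauchy-Schwarz
inequalities then bound the Hilbert-Schmidt norm:
\[
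\|K^2\|_{\rm HS}^2\le2N\,\|w\|_1^2\,\|w\|_2^2\int_q\|S(q)\|^4
\le C_\omega(1+|m|)^4 .
\]
So $\Gamma_{\ge4}$ exists and is holomorphic for $\re m>0$. It is
$O((1+|m|)^4)$ for $\re m\ge\omega$.

Let $G$ be the sixfold integral, starting at $0$, of $\sum_{n\ge4}\Phi_n$. Its
Laplace transform is $m^{-6}\Gamma_{\ge4}$, which is integrable along vertical
lines. Moving the inversion contour to $\re m=\omega$ gives
\[
|G(s)|\le C_\omega e^{\omega s},\qquad s\ge0 .
\]
In the strip, (\ref{strip}) gives the weaker bound $|G|\le Ce^{m_0|s|}$.

We interpolate between these bounds in the two half discs of radius $\rho$
centred at a real point $s_0\ge\rho$. At points with $|s-s_0|\le t\rho$, $t<1$,
the harmonic measure of the semicircle is at most $(4/\pi)\arctan t\le2t$. Since
$\ln|G|$ is subharmonic,
\[
|G(s)|\le Ce^{(\omega+2tm_0)s_0},\qquad|s-s_0|\le t\rho .
\]
By Cauchy's estimate, a bound of the same form holds for $G^{(6)}(s_0)$. Both
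$\omega$ and $t$ are arbitrarily small, and $\Phi_2,\Phi_3$ grow at most
polynomially. Hence $\Phi$ grows more slowly than any exponential along the
positive axis.

Both sides of (\ref{main}) are now analytic for $m>0$, and they agree for
$m>m_0$. So they agree for all $m>0$. The same argument in the left half plane
covers $m<0$. This proves (i).

\bigskip
{\it Local form of the coefficients}

We use the method of symbols \cite{symb}. For noncommuting variables $X_\mu$,
define polynomials with numerical coefficients by
\begin{equation}
Q_j(X)=\int_q\tr\Big[S(q)\big(-i\sigma\cdot X\,S(q)\big)^j\Big]_{m=1}.
\end{equation}
Expand the propagators in $\partial_m\Gamma_n=-\Sp(SK^n)$. Each $k_j$ becomes
$-i\partial$, acting on the fields to its right. The insertions of momenta and of
fields combine into $\Pi_\mu=-i\partial_\mu-A_\mu\star$. Comparison of the
coefficients of $m^{-k-1}$ gives
\begin{equation}\label{ck}
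c_k=\frac1k\int d^3x\,\Tr\big[Q_{k+3}(\Pi)\,1\big],\qquad k\ge1,
\end{equation}
where the operator acts on the constant function $1$. The terms linear in $A$
are total derivatives, so including them changes nothing.

Shift invariance of the $q$ integral means that $Q_j(X+v)=Q_j(X)$ for every
numerical vector $v$. By reordering factors, write
\[
Q_j=\sum_\alpha R_\alpha\,X_1^{\alpha_1}X_2^{\alpha_2}X_3^{\alpha_3},
\]
where the $R_\alpha$ are polynomials in nested commutators. They are unchanged by
the shift. Inspection of the highest power of $v$ shows that $R_\alpha=0$ for
$\alpha\neq0$. Now $[\Pi_\mu,\Pi_\nu]=iF_{\mu\nu}\star$ and
$i[\Pi_\mu,f\star]=(D_\mu f)\star$. Thus (\ref{ck}) has the form claimed in
(ii). Since $Q_j$ is rotation invariant, all indices are contracted with
$\delta$ or $\epsilon$.

To evaluate $c_1,\dots,c_4$, we reduce them to a basis. We use cyclicity,
integration by parts, the Bianchi identity $D\cdot B=0$, and the fact that
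exchanging two $D$'s produces one more $B$.
\begin{itemize}
\item Terms with one $B$ are total derivatives.
\item Up to terms with three $B$'s, there is one invariant with two $B$'s in
each dimension. These are $B\cdot B$, $B\cdot Y$, $Y\cdot Y$ and
$Y\cdot(D\times Y)$.
\item With three $B$'s, dimension six allows only $B\cdot(B\times B)$. Dimension
seven allows $D_\mu B_\nu\star B_\mu\star B_\nu$ and
$D_\mu B_\nu\star B_\nu\star B_\mu$. Their sum is a total derivative under the
trace, and their difference is $Y\cdot(B\times B)$.
\end{itemize}
The four coefficients of the terms with two $B$'s are read off from the vacuum
polarization, Eq.~(\ref{quad}).

The reduction is an identity among polynomials in $X$ modulo commutators. It
therefore holds also for the trace of $Q_j$ on constant matrices. We fix the two
remaining coefficients in this way, in the spirit of \cite{bw}. Take
$X_\mu=x\tau_\mu$, with $\tau_\mu$ a second set of Pauli matrices. The
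eigenvalues of $\sigma\cdot(q+X)$ are $x\pm|q|$ and $-x\pm\sqrt{q^2+4x^2}$, so
\[
\det[m+i\sigma\cdot(q+X)]=(q^2+M_+^2)(q^2+M_-^2),
\]
with $M_+=m+ix$ and $M_-^2=(m-ix)^2+4x^2$. Using
$\int_q(q^2+M^2)^{-1}=-M/4\pi$, we obtain for large positive $m$
\[
\sum_jm^{2-j}\Tr Q_j(X)=\int_q\partial_m\ln\det[m+i\sigma\cdot(q+X)]
=-\partial_m\frac{M_+^3+M_-^3}{6\pi}.
\]
Hence $k^{-1}\Tr Q_{k+3}(X)$ is the coefficient of $m^{-k}$ in
\begin{equation}\label{su2}
\frac{M_+^3+M_-^3}{6\pi}=\frac1\pi\Big(\frac{m^3}3-ix^3+\frac{x^4}m
+\frac{ix^5}{m^2}-\frac{5x^6}{3m^3}-\frac{3ix^7}{m^4}+\cdots\Big).
\end{equation}

The invariants are evaluated in (\ref{values}). At orders $m^{-1}$ and $m^{-2}$,
(\ref{su2}) confirms (\ref{c12}) independently. Let $\beta_3/\pi$ and
$\beta_4/\pi$ be the two unknown coefficients. The next two orders require
\[
-\frac{384}{240}+96i\beta_3=-\frac53,\qquad
-\frac{1536\,i}{640}-384i\beta_4=-3i .
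\]
Thus $\beta_3=i/1440$ and $\beta_4=1/640$, which completes the proof of (ii).

The Yang-Mills term is $\Tr F_{\mu\nu}\star F_{\mu\nu}/(48\pi|m|)$. Its
normalization agrees with \cite{gb}, and corrects the value $1/(64\pi|m|)$ in
\cite{bgs}. The term $c_2$ is the NC completion of the higher derivative
Chern-Simons action \cite{dj,gb}. The parity even terms $c_1$ and $c_3$ also
follow from the heat kernel coefficients in Eqs.~(36) and (37) of \cite{vas}.

\bigskip
{\it Large order behaviour}

Let $c^{(2)}_k$ be the part of $c_k$ quadratic in $A$, and let
$f=\nabla\times A$. By (\ref{quad}), the series
$\sum_jc^{(2)}_{2j+1}s^{2j}/(2j)!$ has the same radius of convergence as the
Taylor series of
\[
\int_p\cosh(s|p|/2)\,\Tr\hat f^\dagger\cdot\hat f .
\]
Under the hypothesis of (iv), this radius is exactly $4a$. It remains to exclude
cancellation against the nonlinear terms.

Each $c_k[\lambda A]$ is a polynomial in $\lambda$. The functions
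\[
h_k(\lambda)=k^{-1}\ln\big(|c_k[\lambda A]|/k!\big)
\]
are therefore subharmonic on $\mathbb C$. The proof of (\ref{strip}) did not use
Hermiticity, so that bound holds locally uniformly for complex $\lambda$. Hence
the $h_k$ are locally uniformly bounded above, and
$h=\limsup h_k\le-\ln4a$.

For such a sequence, the Brelot-Cartan theorem states that the upper
semicontinuous regularization $h^*$ is subharmonic and equals $h$ outside a polar
set \cite{ransford}. A subharmonic function bounded above on $\mathbb C$ is
constant, so $h^*\equiv\gamma\le-\ln4a$.

Suppose that $\gamma<\gamma'<-\ln4a$. Hartogs' lemma \cite{ransford} then gives
$h_k\le\gamma'$ on the whole circle $|\lambda|=1$ for large $k$. Cauchy's
formula for the coefficient of $\lambda^2$ yields
$|c_k^{(2)}|\le k!\,e^{k\gamma'}$, which contradicts the radius found above.
Hence $\gamma=-\ln4a$. A polar set meets the real line in a set of measure zero,
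and (iv) follows.

\bigskip
{\it Contribution from nonplanar terms}

Now let $\theta\neq0$, and let the fermion be bifundamental under
$U(N)\times U(N')$:
\[
D_\mu\Psi=\partial_\mu\Psi-iA_\mu\star\Psi+i\Psi\star A'_\mu .
\]
The adjoint representation is the case $A'=A$. We assume that $\hat A$ and
$\hat A'$ are holomorphic for $|\im p|<g$, and bounded there by
$Ce^{-a|\re p|}$. Polynomials times Gaussians satisfy this for all $a$ and $g$.

The effective action is again defined by (\ref{def}), and it splits as
\begin{equation}
\Gamma[A,A']=N'\,\Gamma[A]+N\,\Gamma[A']+\Gamma_{\rm np}.
\end{equation}
The graphs containing only $A'$ are brought to the form (\ref{Gn}) by reversing
the loop, using $\sigma_2\sigma_\mu^T\sigma_2=-\sigma_\mu$. The graphs with both
kinds of leg make up $\Gamma_{\rm np}$. In those with two or three legs we insert
$e^{-q_\perp^2/\Lambda^2}$, where $q_\perp=(q_1,q_2,0)$, and let
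$\Lambda\to\infty$ after all integrations.

We shall prove that for every real $m\ne0$
\begin{equation}\label{np}
\Gamma_{\rm np}=\mathcal L\Phi_{\rm np},\qquad
\Phi_{\rm np}\ \text{holomorphic for}\ |\im s|<\min(a,|\theta|g).
\end{equation}
Thus the nonplanar part is also the Borel sum of its $1/m$ expansion.

Let $P$ be the total momentum of the $A$ legs. A nonplanar graph contains one NC
phase for the $A$ legs, one for the $A'$ legs, and the factor $e^{-iP\wedge q}$.
This factor does not depend on $q_3$. At fixed $q_\perp$, the $q_3$ integral is
therefore a loop of the type treated in the Lemma, with $d=1$ and $\ell=n$.

Choose $\rho$ and $\eta$ with $\rho<|\theta|\eta<\min(a,|\theta|g)$, and let
$|m|>2\eta$. At fixed $q_\perp$, shift the momentum of one $A$ leg by $i\zeta$
and that of one $A'$ leg by $-i\zeta$. Here $\zeta$ is the vector of length
$\eta$ in the NC plane with $\zeta\wedge q=-|\theta|\eta|q_\perp|$. No
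singularity is crossed. The factor $e^{-iP\wedge q}$ acquires the modulus
$e^{-|\theta|\eta|q_\perp|}$. The other two phases are together bounded by
$\exp(\frac12|\theta|\eta\sum_j|p_j|)$.

Apply the Lemma with $\kappa=|q_\perp|+\frac12\sum_j|p_j|$. For
$|\im s|\le\rho$, the transformed integrand is bounded by
\[
C^n\big(1+(\kappa+\eta)|s|\big)^2\frac{(6|s|)^{n-2}}{(n-2)!}\,e^{2\eta|s|}\,
e^{-(|\theta|\eta-\rho)|q_\perp|}\prod_je^{-[a-(\rho+|\theta|\eta)/2]|p_j|}.
\]
This is integrable in $q_\perp$ and the $p_j$, so the limit $\Lambda\to\infty$
exists without subtractions. There are fewer than $2^n$ assignments of legs. The
sum over graphs therefore converges and obeys a bound of the form (\ref{strip}).
This proves (\ref{np}) for large $|m|$. By uniqueness of the Laplace transform,
the transformed graphs do not depend on $\eta$.

For $n=2,3$ and real $s$ we may take $\eta$ arbitrarily small, which covers all
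$m\ne0$. For $n\ge4$, right star multiplication obeys the same operator and
kernel bounds as left multiplication. The extension to small masses given after
(\ref{strip}) then applies unchanged. This proves (\ref{np}).

The coefficient of $m^{-k}$ in the $q_3$ integral is a polynomial of degree
$k+1-n$ in $q_\perp$ and the $p_j$. In it we may undo the contour shift. The
$q_\perp$ integral then produces $\theta^{-2}\delta^2(P_\perp)$ and its
derivatives. The two-leg term is
\[
\int_P\Tr\hat A_\mu(P)\,\Tr\hat A'_\nu(-P)\int_qe^{-iP\wedge q}
\tr[\sigma_\mu S(q-P)\sigma_\nu S(q)].
\]
We expand it with the help of (\ref{int1}). At order $m^{-2}$ the two insertions
of $q_\perp$ cancel, and only that of $P_3$ remains. The three-leg graphs do not
contribute at this order, since
$\epsilon_{\mu\nu\rho}\int d^2x\,\Tr A_\mu\star A_\nu=0$.

For $i=1,2$ define
\[
\alpha_i(x_3)=\frac1{2\pi\theta}\int d^2x\,\Tr A_i ,
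\]
and define $\alpha'_i$ likewise from $A'$. The result is
\begin{equation}\label{double}
\Gamma_{\rm np}=\frac1{|m|}\int dx_3\,\alpha_i\alpha'_i
+\frac{i\sgn m}{2m^2}\int dx_3\,\epsilon_{ij}\,\alpha_i\,\partial_3\alpha'_j
+O(|m|^{-3}).
\end{equation}
The $\alpha_i$ are invariant under localized infinitesimal gauge
transformations, because derivatives along the plane and traces of star
commutators integrate to zero over it.

Double trace terms of this kind were found in the heat kernel expansion in
\cite{ggr,vas}. For static fields, the first term of (\ref{double}) agrees with
Eq.~(38) of \cite{vas}. The second term is its parity odd partner. At fixed
$P_\perp\ne0$ a nonplanar amplitude is exponentially small in $|m|$ \cite{chu}.
Equation (\ref{double}) shows that, after integration over $P$, it nevertheless
competes with the Yang-Mills term.

\bigskip
{\it Discussions}

The local bosonic action that begins with the NC Chern-Simons and Yang-Mills
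terms contains the entire fermion determinant. Formula (\ref{main}) recovers the
determinant from it at any nonzero mass, with no additional nonperturbative term.
The bounds are uniform in $\theta$, so the result includes the commutative
theory. Since all $c_k$ with $k\ge1$ are gauge invariant, any gauge dependence of
$\Gamma$ within our class of fields resides in the Chern-Simons term.

For adjoint fermions the expansion is still summable, but it is no longer the
star product version of the commutative one. By (\ref{double}), a term
proportional to $\theta^{-2}$ appears already at order $1/|m|$. We do not claim
that the strip in (\ref{np}) is optimal.

The analyticity assumption cannot simply be dropped. At $\theta=0$, the $c_k$ of
two lumps with disjoint compact supports do not depend on their separation,
whereas $\Gamma_2$ in general does. Finally, the gauge field has been external
throughout. A duality between interacting theories also requires the functional
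integral over $A$, which is not treated here.

\appendix

\section{Trace identities}

From $S(q)=(m-i\sigma\cdot q)/(m^2+q^2)$ and
$\sigma_\mu\sigma_\nu=\delta_{\mu\nu}+i\epsilon_{\mu\nu\rho}\sigma_\rho$ one
finds, for $q$ along the third axis and $i,j=1,2$,
\begin{equation}\label{tr1}
\tr[\sigma_iS\sigma_jS]=\frac{2\delta_{ij}}{m^2+q^2},\qquad
\tr[\sigma_iS\sigma_jS\sigma_3S]=
\frac{2i(m\epsilon_{ij}-q_3\delta_{ij})}{(m^2+q^2)^2}.
\end{equation}
Traces with an odd number of indices in the plane vanish. For any $q$,
\begin{equation}\label{tr2}
S\sigma_\nu S=i\frac{\partial S}{\partial q_\nu},\qquad
\epsilon_{\mu\nu\rho}\tr[\sigma_\mu S\sigma_\nu S\sigma_\rho S]
=\frac{12\,im}{(m^2+q^2)^2}.
\end{equation}

For $X_\mu=x\tau_\mu$ one has $B=2x^2\tau$, $Y=-8x^3\tau$,
$D\times Y=32x^4\tau$ and $B\times B=8ix^4\tau$. Since $\Tr\tau\cdot\tau=6$,
\begin{gather}
\Tr B\cdot B=24x^4,\qquad\Tr B\cdot Y=-96x^5,\nonumber\\
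\Tr Y\cdot Y=384x^6,\qquad\Tr B\cdot(B\times B)=96ix^6,\label{values}\\
\Tr Y\cdot(D\times Y)=-1536x^7,\qquad\Tr Y\cdot(B\times B)=-384ix^7 .\nonumber
\end{gather}

\section{Loop integrals}

At large $q$, a loop integrand expands in homogeneous terms whose coefficients
are polynomials in $m$ and the $k_j$. The term of degree $-j$ has parity
$(-1)^j$. The integral over the ball $|q|<R$ in $\mathbb R^3$ is therefore
$\gamma_1R+\gamma_0+O(1/R)$, with no logarithm. We define $\int_q$ to be
$\gamma_0$. This is the canonical integral of \cite{kv}.

It respects rotations and rescalings, and it commutes with derivatives in $m$
and $k_j$. It vanishes on total derivatives, whose surface terms contain only odd
powers of $R$. Hence it is invariant under shifts of $q$.

Equations (\ref{tr1}) and (\ref{tr2}) give
\begin{equation}\label{int3}
\int_q\tr[\sigma_\mu S\sigma_\nu S]=0,\qquad
\int_q\tr[\sigma_\mu S\sigma_\nu S\sigma_\rho S]
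=\frac{i\sgn m}{4\pi}\,\epsilon_{\mu\nu\rho}.
\end{equation}
Along the third axis they give
\begin{equation}\label{int1}
\int\frac{dq_3}{2\pi}\tr[\sigma_\mu S\sigma_\nu S]
=\frac{\delta_{\mu\nu}-\delta_{\mu3}\delta_{\nu3}}{|m|},\qquad
\int\frac{dq_3}{2\pi}\tr[\sigma_\mu S\sigma_\nu S\sigma_\rho S]
=\frac{i\sgn m}{2m^2}\,\epsilon_{\mu\nu\rho}.
\end{equation}

After Feynman parametrization, the only divergent integral in $\Gamma_2$ is
$\int_q(q^2+M^2)^{-1}=-M/4\pi$. It has the same value in dimensional
regularization. We thus recover the standard vacuum polarization
\cite{redlich,gb}. With $f=\nabla\times A$,
\begin{equation}
\Gamma_2=\frac1{8\pi}\int_p\int_0^1dz\,
\frac{\Tr\big[2z(1-z)\,\hat f^\dagger\cdot\hat f
+im\,\hat A^\dagger\cdot\hat f\,\big]}{\sqrt{m^2+z(1-z)p^2}} .
\end{equation}
Expansion in $p^2$ gives
\begin{align}
c^{(2)}_{2j}&=\frac{i(-1)^j}{8\pi(2j+1)}\int_p\Big(\frac{p^2}4\Big)^{j}
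\Tr\hat A^\dagger\cdot\hat f,\nonumber\\
c^{(2)}_{2j+1}&=\frac{(-1)^j(j+1)}{8\pi(2j+1)(2j+3)}
\int_p\Big(\frac{p^2}4\Big)^{j}\Tr\hat f^\dagger\cdot\hat f .\label{quad}
\end{align}

\end{document}
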